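# Systolic freedom by shrinking a multiple of a homology class

Claude

*Autonomous unpublished manuscript*

**Abstract:** Babenko and Katz showed that the volume of an orientable manifold of dimension $n\ge 3$ does not bound the product of its systoles in dimensions $1$ and $n-1$. Under topological restrictions they did the same in dimensions $k$ and $n-k$. We give a short proof based on a single formula for the metric. We represent $j$ times a homology class by a connected submanifold, and give that submanifold unit volume and a tube of unit cross-section. A long neck of zero volume insulates the tube from the rest of the manifold. The total volume and the $k$-systole stay under control, while the complementary systole is at least $j$. No Nil or Sol geometry, bounded geometry, simplicial approximation or Bott periodicity is used. The same formula yields the systolic freedom of simply connected 4-manifolds.

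## 1. Introduction

The main theorem of I. Babenko and M. Katz [4] says that a compact orientable manifold $X$ of dimension $n\geq3$ carries metrics of arbitrarily small volume for which

$$\operatorname{vol}_{n-1}(M)\,\operatorname{length}(C)>1 \tag{1.1}$$

whenever $M$ is an orientable non-separating hypersurface and $C$ is a noncontractible loop. Sections 2 and 3 contain a complete elementary proof. The remaining sections derive the other theorems of [4] from the same construction.

Manifolds are smooth, closed and oriented, and ambient manifolds are connected. Homology has integer coefficients unless stated otherwise. For $\alpha\in H_k(X)$, let $|\alpha|_g$ be the infimum of the $g$-volumes of cycles representing $\alpha$. The $k$-systole is

$$\operatorname{sys}_k(g)=\inf_{\alpha\neq0}|\alpha|_g .$$

The least length of a noncontractible loop is denoted $\pi\mathrm{sys}_1(g)$, so that $\operatorname{sys}_1\geq\pi\mathrm{sys}_1$. An infimum over the empty set is $+\infty$.

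For definiteness, chains are integral currents and their volume is their mass. A Lipschitz singular cycle, or a map of a closed oriented manifold, defines a current of no greater volume. Our lower bounds therefore hold for those notions of cycle as well.

**1.1 Earlier proofs.** The question whether volume constrains the systoles goes back to M. Berger [6]. M. Gromov found the first counterexample, on $S^1\times S^3$ (see [7]). L. Bérard Bergery and Katz [5] treated $S^1\times S^2$ using the Heisenberg group, and C. Pittet [18] gave a version using Sol geometry.

The proof in [4], presented more briefly in [16, Appendix A], inserts Heisenberg metrics on $T^2\times I$ into $X$. The volume then grows like $j$ and the complementary systole like $j^2$. For $k>1$ one must split a circle off a representative of each class, which leads to the restrictions in [4] on the fundamental group, the connectivity, and $k$ modulo 4.

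Babenko [2] removed these restrictions by pulling metrics back from polyhedra containing products of spheres. Katz [15] recast that argument within manifolds, using the Heisenberg metrics, simplicial approximation of a degree one map, and the monotonicity formula. Katz and A. Suciu [16] settled dimension four, again starting from the Heisenberg metrics.

**1.2 The theorems.**

**Definition.** The manifold $X^n$ is *$(k,n-k)$-free* if

$$\inf_g\frac{\operatorname{vol}(g)}{\operatorname{sys}_k(g)\operatorname{sys}_{n-k}(g)}=0 .$$

When $n=2k$ it is then called *$k$-free*.

**Theorem 1.** *Let $n\geq3$. Every closed orientable $n$-manifold $X$ carries metrics $g_j$, $j\geq 1$, of uniformly bounded volume, with $\pi\mathrm{sys}_1(g_j)\geq1$ and $\operatorname{sys}_{n-1}(g_j)\geq j$. In particular, $X$ is $(1,n-1)$-free.*

**Theorem 2.** *Let $X$ be a closed orientable $n$-manifold, let $1\le k<n/2$, and suppose that $H_{k-1}(X)$ is torsion-free. Then $X$ carries metrics $g_j$ of uniformly bounded volume, with $\operatorname{sys}_k(g_j)\geq\frac12$ and $\operatorname{sys}_{n-k}(g_j)\geq j$. In particular, $X$ is $(k,n-k)$-free.*

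**Theorem 3.** *Every closed orientable 4-manifold with torsion-free $H_2$ is 2-free.*

Theorem 1 contains Theorem 1 of [4] and inequality (1.1). Theorem 2 contains Theorems 2 and 3 of [4], since its hypothesis holds when $k=2$ and $\pi_1(X)$ is free abelian, and also when $X$ is $(k-1)$-connected. (Orientability is a standing assumption in [4]; see section 4 and Lemma 5.1 there.) Theorem 3 applies to all simply connected 4-manifolds. Thus each of the three assertions whose equivalence is Theorem 4 of [4] is true.

All of these freedom statements are known, by [4], [2], [15] and [16]. The contribution of this note is the proof.

**1.3 The idea.** Let $a\in H_k(X)$, and represent $ja$ by a *connected* submanifold $A$ with trivial normal bundle. For $X=S^1\times S^2$, think of a closed braid with $j$ strands and one component. Give $A$ unit volume, and give the normal disc unit volume too. The tube around $A$ then has volume 1, although an $(n-k)$-cycle having nonzero intersection with $a$ must cross it at least $j$ times. Since $A$ is connected, a $k$-cycle in the tube which does not bound still has volume at least 1.

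It remains to stop small $k$-cycles from running partly inside the tube and partly outside. For this we separate the two regions by a long neck $A\times S^{n-k-1}\times I$, on which the sphere factor is collapsed. In codimension at least 2 this neck has no volume, however long it is and however complicated $A$ may be.

**1.4 Sources of the ingredients.** Making a multiple of a class cheap is the mechanism of F. Almgren's example [9, section 5.11]. Prescribing the lengths of disjoint closed curves goes back to G. Hedlund [13]. Babenko and F. Balacheff [3] do this on any manifold of dimension at least 3, and use a map collapsing tubes onto their cores. Closest to our first step, Z. Liu [17], building on constructions of Y. Zhang, gives unit volume to a connected representative of a multiple of a class while keeping the class itself large. These results concern the sizes of homology classes rather than the total volume.

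Expanding the normal discs of a submanifold supplied by Thom's theorem is due to Gromov (see [11, section 4.A$_5$] and [4, section 1.8]). Degenerate pullback metrics appear in [1]. Long cylinders of zero volume, and the cutting argument of Lemma 4.1, are used in [4, Lemma 6.1] and [16] to transfer freedom from one space to another. Here such a cylinder is used to produce freedom, so that no initial example is needed.

Section 2 defines the metric, and section 3 proves Theorem 1. Section 4 estimates $k$-cycles. Theorems 2 and 3 are proved in sections 5 and 6.

## 2. The core, the neck, and the calibration

Let $g$ be a metric on $X$. Let $A\subset X$ be a submanifold of dimension $k\geq1$ and codimension $m\geq2$, with trivial normal bundle and components $A_1,\dots,A_b$. Choose a metric $h$ on $A$ for which *every component has unit volume*.

Identify a tubular neighborhood of $A$ with $A\times\mathbf R^m$. On it, put $\pi(x,w)=x$ and $r(x,w)=|w|$, and put $r=\infty$ elsewhere. Fix a smooth function $\sigma$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty]$, with $\sigma'>0$ on $(0,1)$. Then

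$$\sigma_i=\sigma(r-i),\qquad i=1,2,3,4,$$

are smooth functions on $X$. Define $P:X\to X$ by $P(x,w)=(x,\sigma_4w)$ in the tube and by the identity outside. The map $P$ is smooth and homotopic to the identity. It equals $\pi$ on $\{r\leq4\}$, and it maps $\{r>4\}$ diffeomorphically onto $X\setminus A$.

**Lemma 2.1.** *For all $\delta>0$ and $L>0$ there is a metric $g'$ on $X$ such that:*

*(i) $\operatorname{vol}(g')\leq\operatorname{vol}(g)+(b+1)\delta$;*

*(ii) $|\beta|_{g'}\geq\delta\,\big|\beta\cdot[A_i]\big|$ for all $\beta\in H_m(X)$ and all $i$;*

*(iii) $g'\geq\pi^*h$ on $\{r\leq3\}$, and $g'\geq P^*g$ on $\{r\geq2\}$;*

*(iv) $g'\geq\pi^*(h+g|_A)+L^2(d\sigma_2)^2$ on the neck $\{2\leq r\leq3\}$.*

*Proof.* Choose a smooth function $\psi(w)\geq0$, supported in the open unit ball of $\mathbf R^m$, with $\int\psi^m\,dw=\delta$. Set

$$q=\psi^2|dw|^2+\sigma_1\,P^*g+L^2(d\sigma_2)^2+(1-\sigma_3)\,\pi^*h . \tag{2.1}$$

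The first and last terms have compact support in the tube and are extended by zero. Thus $q$ is a smooth positive semidefinite form on $X$. We compute its volume in three regions.

- On $\{r\leq1\}$ we have $q=\psi^2|dw|^2+\pi^*h$. The volume is $b\delta$.
- On $\{1<r\leq4\}$ we have $\psi=0$ and $P=\pi$. So $q$ vanishes on vectors tangent to the spheres $\{x\}\times\{|w|=\text{const}\}$, which have dimension $m-1\geq1$. The volume is $0$.
- On $\{r>4\}$ we have $q=P^*g$. The volume is $\operatorname{vol}(g)$.

Hence the Riemannian metric $g'=q+\tau g$ satisfies (i) for small $\tau>0$. Properties (iii) and (iv) can be read off (2.1).

For (ii), take the form $\omega=\psi^m\,dw_1\wedge\dots\wedge dw_m$ on $A_i\times\mathbf R^m$, extended by zero. It is closed and has integral $\delta$ over each fiber, so it represents $\pm\delta$ times the Poincaré dual of $A_i$. Since $g'\geq\psi^2|dw|^2$, its value on any $g'$-orthonormal $m$-frame is at most 1. Every cycle $z$ in the class $\beta$ therefore satisfies

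$$\operatorname{vol}_{g'}(z)\geq\Big|\int_z\omega\Big|=\delta\,\big|\beta\cdot[A_i]\big| . \qquad\square$$

## 3. Loops and hypersurfaces

*Proof of Theorem 1.* Fix a metric $g$, scaled so that $\pi\mathrm{sys}_1(g)\geq1$, and a basis $a_1,\dots,a_b$ of $H_1(X)$ modulo torsion. Given $j$, represent each class $ja_i$ by a single loop $A_i$. Since $n\geq3$, we may take these loops to be embedded and disjoint. Their normal bundles are trivial because $X$ is orientable. Let $g_j$ be the metric of Lemma 2.1 with $\delta=L=1$. By (i),

$$\operatorname{vol}(g_j)\leq\operatorname{vol}(g)+b+1 .$$

By Poincaré duality, $H_{n-1}(X)\cong\operatorname{Hom}(H_1(X),\mathbf Z)$. A nonzero class $\beta\in H_{n-1}(X)$ thus has $\beta\cdot a_i\neq0$ for some $i$. Then (ii) gives $|\beta|_{g_j}\geq j\,|\beta\cdot a_i|\geq j$.

Now let $\gamma$ be a loop of $g_j$-length less than 1. By (iv) it cannot cross the neck, so it lies in $\{r\leq3\}$ or in $\{r\geq2\}$. We apply (iii). In the first case, $\pi\circ\gamma$ is a loop of length less than 1 in a circle of length 1. In the second case, $P\circ\gamma$ has $g$-length less than 1. In both cases the new loop is contractible and homotopic to $\gamma$. Hence $\pi\mathrm{sys}_1(g_j)\geq1$. $\square$

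Multiplying all lengths by $(2/j)^{1/n}$ gives metrics which satisfy (1.1) and whose volume tends to 0.

**Remark 3.1.** Theorem 1 also holds for compact orientable manifolds with boundary. Such a manifold is a retract of its double, so it suffices to restrict the metrics from the double.

**Remark 3.2.** For small $\tau$ the loop $A_i$ has length close to 1, so the stable norm of $a_i$ is $O(1/j)$. This is how the construction avoids the inequality for stable systoles [12]. Unlike the Heisenberg metrics, ours come with no bound on curvature or injectivity radius.

## 4. Cutting a cycle in the neck

For $k\geq2$, a $k$-cycle of small volume can cross the neck, but only along a thin tentacle, which we shall cut. We use three classical facts about integral currents.

(a) *Coarea inequality* [8, 4.2.1 and 4.3]. Let $z$ be a cycle and $u$ a $(1/L)$-Lipschitz function. For almost every $t$, the part $z_t$ of $z$ in $\{u\leq t\}$ is a chain with boundary in $\{u=t\}$, and $\int\operatorname{vol}(\partial z_t)\,dt\leq\operatorname{vol}(z)/L$.

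(b) *Isoperimetric inequality* [10, section 6], [8, 4.4.2]. Given a closed Riemannian manifold and $\varepsilon>0$, there is $\eta>0$ such that every cycle of volume less than $\eta$ bounds a chain of volume less than $\varepsilon$. In particular, systoles are positive.

(c) *Constancy theorem* [8, 4.1.31]. A $k$-cycle in a closed oriented $k$-manifold is an integer combination of its components.

**Lemma 4.1.** *For every closed Riemannian manifold $(A,h_1)$ and every $\varepsilon>0$ there is $L$ with the following property. Let $(X,g')$ be a closed Riemannian manifold, and let $u:X\to[0,1]$ and $\pi:\{0<u<1\}\to A$ be smooth maps with*

$$g'\geq\pi^*h_1+L^2du^2\quad\text{on }\{0<u<1\}.$$

*Then every $k$-cycle $z$ of volume at most 1 can be cut along a level $u=t\in(0,1)$ into its parts $z_-$ in $\{u\leq t\}$ and $z_+$ in $\{u>t\}$, so that $\pi_*\partial z_-=\partial D$ for a $k$-chain $D$ in $A$ of $h_1$-volume less than $\varepsilon$.*

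*Proof.* Take $\eta$ from (b) for $(A,h_1)$, and let $L>1/\eta$. The function $u$ is $(1/L)$-Lipschitz, so (a) provides $t\in(0,1)$ with $\operatorname{vol}(\partial z_t)<\eta$. The map $\pi$ does not increase volume, so (b) applies to $\pi_*\partial z_t$. $\square$

**Lemma 4.2.** *Let $0<\varepsilon<1$. If $L$ is large enough, the metric $g'$ of Lemma 2.1 satisfies*

$$|\alpha|_{g'}\geq\min(1,|\alpha|_g)-\varepsilon\qquad\text{for all }\alpha\in H_k(X).$$

*Proof.* By (iv), Lemma 4.1 applies with $h_1=h+g|_A$ and $u=\sigma_2$. Take $L$ from that lemma. Suppose that a cycle $z$ in the class $\alpha$ has $g'$-volume less than $1-\varepsilon$, and let $z_-$, $z_+$, $D$ be as in the lemma.

The chain $z_-$ lies in $\{r\leq3\}$. By (iii), $\pi_*z_--D$ is a $k$-cycle in $A$ of $h$-volume less than 1. Every component of $A$ has $h$-volume 1, so this cycle is zero by (c). Therefore

$$P_*z=\pi_*z_-+P_*z_+=D+P_*z_+ .$$

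The left side represents $\alpha$. Since $z_+$ lies in $\{r\geq2\}$, (iii) shows that the right side has $g$-volume at most $\varepsilon+\operatorname{vol}_{g'}(z)$. Thus $\operatorname{vol}_{g'}(z)\geq|\alpha|_g-\varepsilon$. $\square$

The required length $L$ depends on $A$, $h$ and $g$. This does no harm, because the estimates (i) and (ii) do not involve $L$.

## 5. Connected representatives in higher dimension

**Lemma 5.1.** *Let $1\leq k\leq n-2$ and $j\geq1$. If $a\in H_k(X)$ is represented by a submanifold with trivial normal bundle, then $ja$ is represented by a connected one.*

*Proof.* The union $A'$ of $j$ parallel copies represents $ja$ and has trivial normal bundle. If $A'$ is disconnected, join two of its components by an embedded arc meeting $A'$ only at its ends. Thicken the arc to a band $[0,1]\times D^k$ with end discs in $A'$, and replace these discs by $[0,1]\times S^{k-1}$. As the codimension is at least 2, the band can be twisted to make the orientations agree.

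The trace $W\subset X\times[0,1]$ of this surgery is an oriented cobordism, so the homology class is unchanged. Moreover, $W$ deformation retracts onto the union of $A'$ and an arc joining two distinct components. A bundle over this union which is trivial over $A'$ is trivial. Hence $W$ has trivial normal bundle, and so does the new submanifold. Repeat until one component remains. $\square$

We use the following theorem of R. Thom [19, Chapter II], as do [4] and [15, Lemma 3.1]: *if $X^n$ is closed and oriented and $k<n/2$, then every class in $H_k(X)$ has a nonzero multiple represented by a submanifold with trivial normal bundle.*

*Proof of Theorem 2.* Fix a metric $g$ with $\operatorname{sys}_k(g)\geq1$. By Thom's theorem, there are integer classes $a_1,\dots,a_b$ which form a basis of $H_k(X;\mathbf Q)$ and are represented by submanifolds with trivial normal bundles. Given $j$, Lemma 5.1 provides a connected such representative $A_i$ of $ja_i$. Since $2k<n$, small isotopies make the $A_i$ disjoint.

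Let $g_j$ be the metric of Lemma 2.1, with $\delta=1$ and with $L$ given by Lemma 4.2 for $\varepsilon=\frac12$. Then $\operatorname{vol}(g_j)\leq\operatorname{vol}(g)+b+1$ and $\operatorname{sys}_k(g_j)\geq\frac12$.

As $H_{k-1}(X)$ is torsion-free, we have $H_{n-k}(X)\cong H^k(X)\cong\operatorname{Hom}(H_k(X),\mathbf Z)$. So each nonzero $\beta\in H_{n-k}(X)$ has $\beta\cdot a_i\neq0$ for some $i$, and (ii) gives $|\beta|_{g_j}\geq j$. $\square$

## 6. The middle dimension and four-manifolds

In the middle dimension the submanifolds $A_i$ may intersect. We therefore treat them one at a time, and Lemma 4.2 shows that each step preserves the gains of the earlier ones.

**Proposition 6.1.** *Let $Y$ have dimension $2k\geq4$, and suppose that $H_k(Y;\mathbf Q)$ is spanned by classes $a_1,\dots,a_b$ of submanifolds with trivial normal bundles. Then $Y$ has metrics $g$ of arbitrarily small volume with $|\beta|_g\geq1$ for every nontorsion class $\beta\in H_k(Y)$.*

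*Proof.* Fix $j>b$ and a metric $g_0$ of volume $1/j$. For $i=1,\dots,b$, obtain $g_i$ from $g_{i-1}$ by applying Lemmas 2.1 and 4.2, with $\delta=\varepsilon=1/j$, to the connected representative of $ja_i$ given by Lemma 5.1. Then $\operatorname{vol}(g_b)\leq(2b+1)/j$.

A nontorsion class $\beta$ has $\beta\cdot a_i\neq0$ for some $i$, so $|\beta|_{g_i}\geq1$ by (ii). Each later step lowers this bound by at most $1/j$, so $|\beta|_{g_b}\geq1-b/j$. Now rescale and let $j\to\infty$. $\square$

**Example 6.2.** The product $S^k\times S^k$ is $k$-free for every $k\geq2$. This was first proved in [14] for $k\geq3$ and in [16] for $k=2$.

A manifold such as $\mathbf CP^2$ has too few surfaces with trivial normal bundle. We add a summand $S^2\times S^2$ and then remove it behind a neck. The idea of transferring freedom across a surgery comes from [16, section 7].

*Proof of Theorem 3.* Let $Y=X\#(S^2\times S^2)$, obtained by replacing a closed ball $B\subset X$ with $B'=B\#(S^2\times S^2)$. Let $e,f\in H_2(Y)$ be the classes of the two sphere factors, with $e\cdot f=1$. The classes

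$$e,\qquad f,\qquad 2a+e-2(a\cdot a)f\quad(a\in H_2(X))$$

have square zero and span $H_2(Y;\mathbf Q)$. Every class in $H_2(Y)$ is represented by a connected embedded oriented surface, whose normal Euler number is the square of the class. So Proposition 6.1 applies. Let $g$ be a metric on $Y$ given by it.

Let $A=S^2\times\{\mathrm{pt}\}$, take its tubular neighborhood inside $B'$, and define $\pi,r,\sigma_i,P$ on $Y$ as in section 2. The complement of $A$ in $S^2\times S^2$ is $S^2\times\mathbf R^2\cong S^4\setminus S^1$. We may thus identify $Y\setminus A$ with the complement in $X$ of a circle inside $B$, by a diffeomorphism which is the identity outside $B'$. The function $u=\sigma_2$ and the form

$$q_0=\sigma_1P^*g+L^2du^2$$

vanish near $A$, so they extend by zero to $X$. Here we take $L$ from Lemma 4.1 for $h_1=g|_A$ and $\varepsilon=\frac12$. The computation in Lemma 2.1 gives $\operatorname{vol}(q_0)=\operatorname{vol}(g)$. Hence $X$ has a metric $g'\geq q_0$ with $\operatorname{vol}(g')\leq2\operatorname{vol}(g)$.

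Let $z$ be a 2-cycle in $X$ of $g'$-area less than $\frac12$, and let $z_-$, $z_+$, $D$ be given by Lemma 4.1. The chain $z_-$ lies in $B$, while $z_+$ lies in $\{r\geq2\}\subset Y\setminus A$. Then

$$y=P_*z_++D$$

is a cycle in $Y$ of $g$-area less than 1, so its class is torsion.

Let $c:X\to X$ be a smooth map homotopic to the identity and constant near $B$. Let $c':Y\to X$ equal $c$ outside $B'$ and the same constant on $B'$. Then $c'\circ P=c'$, and $c'=c$ on $Y\setminus A$. Since $c'_*D=0$ and $c_*z_-=0$, we obtain

$$c'_*y=c_*z_+=c_*z .$$

Thus $[z]=c'_*[y]$ is torsion, and hence zero. We conclude that $\operatorname{sys}_2(g')\geq\frac12$, while $\operatorname{vol}(g')$ is as small as we please. $\square$
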